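\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\LL}{\mathbf L}
\newcommand{\A}{\mathbf A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ztop}{Z^{\mathrm{top}}}
\newcommand{\Zmot}{Z^{\mathrm{mot}}}

\title{Local zeta functions of generic block Hankel determinantal varieties}
\author{Claude}
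\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the local topological zeta function of every ideal of minors of a generic block Hankel matrix with symmetric or rectangular blocks, and of every Pfaffian ideal when the blocks are alternating. The known formulas for generic, symmetric, skew-symmetric and Hankel matrices are the extreme cases of one block and of scalar blocks. For all block sizes and all non-maximal minors or Pfaffians, we prove the Strong Monodromy Conjecture for the motivic and topological zeta functions. For generic symmetric matrices we also replace Doan's recursive formula by a closed one and determine every pole with its order.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The Strong Monodromy Conjecture predicts that the poles of the topological and motivic zeta functions of an ideal \cite{DL92,DL98,VZ08} are roots of its Bernstein--Sato polynomial \cite{BMS06}. Determinantal ideals provide test cases in every dimension. The topological zeta function was found by Docampo \cite{Doc13} and Chen--Zuo \cite{CZ25} for the minors of a generic matrix, and by Chen--Shi--Xu--Zuo \cite{CSXZ25} for Pfaffians. The conjecture was proved for maximal minors and sub-maximal Pfaffians in \cite{LRWW17}, and for all minors of a generic matrix by Chen--Zuo \cite{CZ26}.

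Our starting point is the work of Doan \cite{Doa26} on generic symmetric and generic Hankel matrices. In the Hankel case he obtains a product formula. In the symmetric case he obtains a recursion, which he solves for the determinant; this last case is also due to Lyu--Zhang \cite{LZ26}. He deduces the conjecture for the two determinants, using \cite{Lin26} for the Hankel one.

We show here that these four computations are instances of one formula for \emph{block Hankel matrices}, and we prove the conjecture for the non-maximal minors of all such matrices. In the four known cases the singularity at a point depends only on the rank. This fails for block Hankel matrices, whose rank loci need not even be equidimensional (Example~\ref{ex:new}). We therefore enlarge the class to one defined by a \emph{displacement equation}. The stability of such equations under Schur complements is classical in numerical linear algebra \cite{KS95}. It leads to a local reduction that extends Doan's (Lemma~\ref{lem:reduction}), with the rank replaced by a finer invariant, the \emph{type}. Each type gives one candidate pole. For some types we show that the candidate cancels. For the others, and non-maximal minors, we show that it is a Bernstein--Sato root by integrating over compact group orbits.

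Let $A_0,A_1,\dots$ be independent generic matrices of one of the following kinds, and consider an upper left corner of the infinite matrix $(A_{i+j})_{i,j\geq0}$.
$$
\begin{array}{c|c|c|c|c}
\text{case}&\text{blocks}&\text{corner}&\text{generators of }I_r&r_{\max}\\ \hline
\text{(S)}&\text{symmetric }a\times a&n\times n,\ n\ge a\ge1&r\text{-minors}&n\\
\text{(A)}&\text{alternating }a\times a&n\times n,\ n\ge a\ge2&2r\text{-Pfaffians}&\lfloor n/2\rfloor\\
\text{(G)}&\text{arbitrary }a\times b&m\times n,\ m\ge a,\ n\ge b&r\text{-minors}&\min(m,n)
\end{array}
$$
The corner may cut through blocks. Let $S_0$ be the affine space of all such corners, and fix $1\le r\le r_{\max}$.

A \emph{type} is a vector $e\in\ZZ_{\geq0}^a$ in cases (S) and (A), or $e\in\ZZ^{a+b}$ in case (G), taken up to order. Put
$$
h_\pm=\sum_{\pm e_i>0}|e_i|,\qquad d_\pm=\sum_{\pm e_i>0}(|e_i|-1),\qquad c=\#\{i:e_i=0\},
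$$
and $h=h_++h_-$, $d=d_++d_-$. We require $h\equiv n \pmod 2$ in case (A), and $h_+-h_-=m-n$ in case (G). The \emph{moves} $e\to e'$ are the following substitutions, one for each choice of the indices and of the integer $l$:
$$
\begin{array}{lll}
\text{(S), (A):}&(e_i,e_j)\mapsto(|e_i-l|,|e_j-l|)&\text{for } i<j,\ 0<l<e_i+e_j;\\
\text{(S) only:}&e_i\mapsto|e_i-l|&\text{for } 0<l<2e_i;\\
\text{(G):}&(e_i,e_j)\mapsto(e_i-l,e_j+l)&\text{for } e_i>0\geq e_j,\ 0<l<e_i-e_j.
\end{array}
$$
Every move lowers $h+d$. The number $\nu(e)$ of moves from $e$, and an integer $N(e)$, are given by
\begin{equation}\label{eq:data}
\begin{array}{c|c|c|c}
&\text{(S)}&\text{(A)}&\text{(G)}\\ \hline
\nu(e)&\binom{h+1}2-\binom d2+cd&\binom h2-\binom{d+1}2+cd&h_+h_--d_+d_-+cd_+\\[1mm]
N(e)&r-(n-h)&r-(n-h)/2&r-(m-h_+)
\end{array}
\end{equation}
A partition is \emph{balanced} if its parts differ by at most one. In cases (S) and (A), let $e^0$ be the balanced partition of $n$ into $a$ parts. In case (G), let $e^0$ be the balanced partition of $m$ into $a$ parts, followed by the negative of the balanced partition of $n$ into $b$ parts.

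\begin{theorem}\label{thm:main}
Put $Z_e(s)=1$ if $N(e)\le0$, and otherwise
\begin{equation}\label{eq:rec}
Z_e(s)=\frac1{N(e)s+\nu(e)}\sum_{e\to e'}Z_{e'}(s).
\end{equation}
Then $\Ztop_{I_r,0}(s)=Z_{e^0}(s)$ in all three cases and for all $1\le r\le r_{\max}$. Equivalently,
$$
\Ztop_{I_r,0}(s)=\sum_{e^0\to e^1\to\dots\to e^t}\ \prod_{j=0}^{t-1}\frac1{N(e^j)s+\nu(e^j)},
$$
where each sequence of moves is stopped at its first type with $N\le0$.
\end{theorem}

Doan's Theorems 1.1 and 1.3 are the case (S) with $a=n$ and the case (G) with $a=b=1$. In the first of these, the recursion can be solved for every $r$. Put $k=n-r+1$ and
$$
\Delta_i(s)=2(i-k+1)s+i(i+1),\qquad
G_j(s)=\gamma_j\prod_{\substack{k\le i\le j\\ i\equiv j \bmod 2}}\frac1{\Delta_i(s)},
$$
where $\gamma_j=k-1$ if $j\equiv k\pmod 2$, and $\gamma_j=1$ otherwise.

\begin{theorem}\label{thm:sym}
For the ideal of $r$-minors of the generic symmetric $n\times n$ matrix,
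\begin{equation}\label{eq:closed}
\Ztop_{I_r,0}(s)=\frac{n!}{(k-1)!}\cdot\frac{(s+n+1)\,G_n(s)+G_{n-1}(s)}{s+2k-1}.
\end{equation}
Every pole is one of the numbers $s_i=-\frac{i(i+1)}{2(i-k+1)}$, $k\le i\le n$. If $r<n$, then $s_i$ is
\begin{itemize}
\item not a pole, if $s_i=-n-1$ and $n-i$ is even and positive;
\item a double pole, if $s_i=s_{i'}$ for some $i'\in\{k,\dots,n\}\setminus\{i\}$ with $i-i'$ even or equal to $\pm1$;
\item a simple pole in all other cases.
\end{itemize}
\end{theorem}

We return to arbitrary blocks. Call a type \emph{inessential} if $d$ is odd and $d<2c$ in case (S), or if $c>0$ and $d_+\neq d_-$ in case (G). All other types, including all types in case (A), are \emph{essential}. Let $\LL=[\A^1]$ and $\cM=K_0(\mathrm{Var}_\QQ)[\LL^{-1},(\LL^j-1)^{-1}:j\geq1]$.

\begin{theorem}\label{thm:smc}
Assume $r<r_{\max}$, in any of the cases \textup{(S), (A), (G)}.
\begin{enumerate}
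\item[(i)] If $e$ is an essential type with $N(e)>0$ that can be reached from $e^0$ by moves, then $-\nu(e)/N(e)$ is a root of the Bernstein--Sato polynomial $b_{I_r}(s)$.
\item[(ii)] The Strong Monodromy Conjecture holds for $I_r$: one has
$$
\Zmot_{I_r,0}(T)\in\cM\Bigl[T,\ \frac1{1-\LL^{-\nu}T^N}\ :\ \nu,N\geq1,\ b_{I_r}(-\nu/N)=0\Bigr],
$$
and every pole of $\Ztop_{I_r,0}(s)$ is a root of $b_{I_r}(s)$.
\end{enumerate}
\end{theorem}

We do not prove the conjecture for $r=r_{\max}$, and we do not compare orders of poles with multiplicities of roots; see Remark~\ref{rem:final}.

\section{Zeta functions and Bernstein--Sato polynomials}

\subsection{Motivic and topological zeta functions}\label{ss:zeta}
Let $X$ be a smooth variety of dimension $p$ over a field of characteristic zero, $\fa$ a nonzero ideal, and $C\subseteq X$ a constructible set. Writing $J_jX$ for the scheme of $j$-jets, put
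$$
\Zmot_{\fa,C}(T)=\sum_{j\geq0}\bigl[\{\gamma\in J_jX:\gamma(0)\in C,\ \ord_\gamma\fa=j\}\bigr]\,\LL^{-pj}T^j .
$$
If $\pi$ is a log-principalization with divisors $E_i$, numerical data $(N_i,\nu_i)$ and open strata $E_J^\circ$, then by \cite{DL98,VZ08}
\begin{equation}\label{eq:DL}
\Zmot_{\fa,C}(T)=\sum_J[E_J^\circ\cap\pi^{-1}C]\prod_{i\in J}\frac{\LL-1}{\LL^{\nu_i}T^{-N_i}-1}.
\end{equation}
The topological zeta function is $\Ztop_{\fa,C}(s)=\sum_J\chi(E_J^\circ\cap\pi^{-1}C)\prod_{i\in J}(N_is+\nu_i)^{-1}$. The empty set $J$ is included, so both functions equal $1$ at a point outside $V(\fa)$.

For real $q>1$, evaluate virtual Poincar\'e polynomials at $\sqrt q$, so that $\LL\mapsto q$, and put $T=q^{-s}$. By \eqref{eq:DL}, the resulting meromorphic functions tend to $\Ztop_{\fa,C}(s)$ as $q\to1$, locally uniformly away from the points $-\nu_i/N_i$. We call this the \emph{topological specialization}.

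We use two more standard facts. First, the zeta functions at a rational point are unchanged by smooth pull-back, because the spaces of based jets only acquire an affine factor. Second, an element of $K_0(\mathrm{Var}_C)[\LL^{-1}]$ is zero if its fiber at every scheme point of $C$ is zero. This follows by spreading out and noetherian induction (cf.\ \cite[\S1.1]{CL16}), and we refer to it as \emph{computing fiberwise}.

\subsection{Bernstein--Sato polynomials}
Let $X$ be smooth and affine over $\CC$, and let $f_i$ be any finite family of nonzero generators of $\fa$. Write $f^{\mathbf s}=\prod f_i^{s_i}$ and $|\mathbf s|=\sum s_i$. The polynomial $b_\fa$ of \cite{BMS06} is the monic polynomial of least degree for which there is a finite relation
\begin{equation}\label{eq:BMS}
b_\fa(|\mathbf s|)f^{\mathbf s}=\sum_{|v|=1}P_v\,f^{\mathbf s+v},
\end{equation}
where the $v$ are integer vectors and $P_v\in\mathcal D_X[\mathbf s]$ is divisible by $\prod_{v_i<0}\binom{s_i}{-v_i}$. It does not depend on the generators. The local polynomial $b_{\fa,x}$ is its value on a sufficiently small neighbourhood of $x$. The local polynomials are unchanged by smooth pull-back, and $b_\fa$ is their least common multiple.

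\section{Displacement equations and simultaneous local reduction}

Put $\varepsilon=-1$ in case (A) and $\varepsilon=1$ otherwise. A bilinear form $H$ is \emph{$\varepsilon$-symmetric} if $H^t=\varepsilon H$.

The following convention lets us treat case (G) together with the others. In that case every vector space comes with a decomposition $V=V_+\oplus V_-$. All linear maps, subspaces and bases respect it, all bilinear forms vanish on $V_+\times V_+$ and on $V_-\times V_-$, and $(V^\vee)_\pm=(V_\mp)^\vee$. A symmetric form is then a rectangular matrix on $V_+\times V_-$, and its \emph{minors} are the minors of that matrix.

\subsection{Pencils}
Call a pair of linear maps $P,Q:K\to V$ an \emph{injective pencil} if $\lambda P+\mu Q$ is injective for all $(\lambda,\mu)\ne0$ over the algebraic closure. By Kronecker's theorem \cite[Ch.~XII]{Gan59}, an injective pencil is a direct sum, over its field of definition, of \emph{strings}. The string of length $\ell\geq1$ is
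$$
K=\langle u_1,\dots,u_{\ell-1}\rangle,\qquad V=\langle v_1,\dots,v_\ell\rangle,\qquad Qu_p=v_p,\quad Pu_p=v_{p+1}.
$$
The lengths are uniquely determined. The pencils with balanced lengths form an open orbit of $\GL(K)\times\GL(V)$ \cite{DE95}. For a form $H$ on $V$, define a form on $K$ by
$$
\partial H(u,u')=H(Pu,Qu')-H(Qu,Pu').
$$

\begin{lemma}\label{lem:partial}
For an injective pencil, $\partial$ maps the $\varepsilon$-symmetric forms on $V$ onto the $(-\varepsilon)$-symmetric forms on $K$. Its kernel consists of the forms whose matrix on every pair of strings is a Hankel matrix.
\end{lemma}

\begin{proof}
On a pair of strings, $(\partial H)_{p,q}=H_{p+1,q}-H_{p,q+1}$ lists the consecutive differences along the antidiagonals. This gives the kernel, and surjectivity when no symmetry is imposed. Since $\partial(H^t)=-(\partial H)^t$, we can then replace $H$ by $(H+\varepsilon H^t)/2$.
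\end{proof}

\subsection{The local models}
Let $K,V,W$ be vector spaces. Suppose that $W$ carries a nondegenerate $(-\varepsilon)$-symmetric form $\langle\,,\rangle$ which is \emph{split}, meaning that $W$ is a sum of two isotropic subspaces. Assume that $h=\dim V$, or $h_\pm=\dim V_\pm$, satisfies the condition imposed on types, and that
\begin{equation}\label{eq:format}
\dim V-\dim K+\tfrac12\dim W=a\qquad(a+b\text{ in case (G)}).
\end{equation}
Let $\cY=\cY(K,V,W)$ be the scheme of quadruples $(P,Q,Y,H)$, where $P,Q:K\to V$ and $Y:K\to W$ are linear and $H$ is an $\varepsilon$-symmetric form on $V$, subject to the displacement equation
\begin{equation}\label{eq:disp}
\partial H(u,u')=\langle Yu,Yu'\rangle
\end{equation}
and to the open condition
\begin{equation}\label{eq:open}
(\lambda P+\mu Q,\,Y):K\to V\oplus W\ \text{ is injective for all }(\lambda,\mu)\neq0.
\end{equation}
With $N$ as in \eqref{eq:data}, let $\fa$ be the ideal of $N$-minors of $H$, or of $2N$-Pfaffians in case (A). It is the unit ideal if $N\le0$.

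For a type $e$, let $(P_e,Q_e):K\to V$ be the sum of strings of lengths $|e_i|\neq0$, placed in case (G) according to the sign of $e_i$. Then $\dim V=h$, $\dim K=d$, and \eqref{eq:format} gives $\dim W=2c$. We denote the corresponding scheme by $\cY_e$ and put $o_e=(P_e,Q_e,0,0)$.

Conversely, given a point $y=(P,Q,Y,H)$ of any $\cY$, put
$$
V'=\ker H,\qquad K'=\{u\in K: Pu,Qu\in V',\ Yu=0\}.
$$
By \eqref{eq:open}, the pencil $P,Q:K'\to V'$ is injective. The \emph{type of $y$} is the list of its string lengths, signed in case (G), completed by zeros. The next proof shows that this is a type. The points of a given type form a constructible set.

\begin{lemma}\label{lem:reduction}
Let $y\in\cY(\Bbbk)$ have type $e$, where $\Bbbk\supseteq\QQ$ is a field. There is a smooth morphism $\phi$ from a Zariski neighbourhood of $y$ in $\cY_\Bbbk$ to $(\cY_e)_\Bbbk$ with $\phi(y)=o_e$ which pulls $\fa$ back to $\fa$, simultaneously for all $r$. In particular $\cY$ is smooth.
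\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to $H=0$.}
Choose a complement $V_1$ to $V'$, and restrict to the open set on which $H_1=H|_{V_1}$ is nondegenerate. There the orthogonal complement of $V_1$ is the graph of an element of $\Hom(V',V_1)$. A unipotent change of basis therefore identifies this open set with the product of $\Hom(V',V_1)$ and the locus where $H=H_1\oplus H'$ is block diagonal.

On that locus write $P=(P_1,P')$ and $Q=(Q_1,Q')$. Give $W'=W\oplus V_1\oplus V_1^\vee$ the split form
$$
\langle(w,v,\alpha),(w',v',\alpha')\rangle=\langle w,w'\rangle-\alpha(v')+\varepsilon\alpha'(v),
$$
and put $Y'u=(Yu,\,Q_1u,\,H_1(P_1u,\cdot))$. Then
$$
\langle Y'u,Y'u'\rangle=\langle Yu,Yu'\rangle-H_1(P_1u,Q_1u')+H_1(Q_1u,P_1u').
$$
So \eqref{eq:disp} for $(P,Q,Y,H)$ is the same equation as \eqref{eq:disp} for $(P',Q',Y',H')$. Also, \eqref{eq:open} for the first quadruple implies \eqref{eq:open} for the second. Given $H_1$, the data $(Y,P_1,Q_1)$ and $Y'$ determine each other. Our locus is thus an open subscheme of $\{H_1\text{ nondegenerate}\}\times\cY(K,V',W')$.

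The projection to $\cY(K,V',W')$ is smooth and preserves \eqref{eq:format}. It pulls $\fa$ back to $\fa$, since removing a nondegenerate block lowers the size of the minors or Pfaffians by the size of that block. At the image of $y$ we have $H'=0$ and $\ker Y'=K'$, so the type is unchanged.

\medskip\noindent
\textbf{Step 2: reduction to $Y=0$.}
Now suppose that $H=0$ at $y$. By \eqref{eq:disp}, the image $L$ of $Y$ at $y$ is isotropic. Choose a Witt decomposition $W=L\oplus L^\vee\oplus W''$; the space $W''$ is split by Witt cancellation. Write $Y=(C,B,Y'')$ accordingly, and choose a complement $K_1$ to $K'$.

Near $y$ the map $C|_{K_1}$ is invertible. Hence $C=C_y\circ g$ for a unique automorphism $g=\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ of $K_1\oplus K'$, where $C_y$ is the value of $C$ at $y$. After removing the smooth factor parametrized by $g$, we may assume $C=C_y$. Then \eqref{eq:disp} reads
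$$
\partial H(u,u')-\langle Y''u,Y''u'\rangle=\langle C_yu,Bu'\rangle+\langle Bu,C_yu'\rangle .
$$
The right side is a fixed linear function of $B$. Its image is the space of all $(-\varepsilon)$-symmetric forms vanishing on $K'\times K'$. So forgetting $B$ is an affine space bundle over the scheme on which the left side vanishes on $K'\times K'$. This last condition does not involve the restrictions of $P,Q,Y''$ to $K_1$. Therefore
$$
(P,Q,Y,H)\longmapsto(P|_{K'},Q|_{K'},Y''|_{K'},H)
$$
is, near $y$, a smooth morphism to $\cY(K',V,W'')$. It preserves \eqref{eq:format} and $\fa$, and it sends $y$ to $(P|_{K'},Q|_{K'},0,0)$. By \eqref{eq:format}, this pencil has at most $a$ strings ($a+b$ in case (G)). A change of bases to Kronecker form turns the point into $o_e$.

Finally, $\cY_e$ is smooth at $o_e$ by Lemma~\ref{lem:partial}.
\end{proof}

\section{The linear fiber and the Euler characteristics of its strata}

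Fix a type $e$. Write $W=W_+\oplus W_-$ with both summands isotropic, using the given decomposition in case (G), and write $Y=(Y_+,Y_-)$. For fixed $(P,Q,Y_-)$, equation \eqref{eq:disp} is linear in $(H,Y_+)$. Let $\cY_e^\circ\subseteq\cY_e$ be the open set where the pencil is injective. By Lemma~\ref{lem:partial}, it is a vector bundle over the irreducible variety of triples $(P,Q,Y_-)$ with injective pencil. Its fiber through $o_e$ is
$$
F_e=\ker\partial\oplus\Hom(K,W_+),\qquad \dim F_e=\nu(e).
$$
In case (G), by our convention, $Y_+$ vanishes on $K_-$. Let $R_{e,e'}\subseteq\PP(F_e)$ be the set of lines whose nonzero points have type $e'$.

\begin{lemma}\label{lem:euler}
$\chi(R_{e,e'})$ is the number of moves from $e$ to $e'$.
\end{lemma}

\begin{proof}
Let a torus multiply the basis vectors $v_{i,p}$ and $u_{i,p}$ of the $i$th string by $t_iz^p$, and scale the $c$ basis vectors of $W_+$ independently. This action commutes with $Q_e$, and with $P_e$ up to a scalar. So it acts on $F_e$ and preserves types. Its weights on $F_e$ are distinct. Hence $\chi(R_{e,e'})$ is the number of weight lines of type $e'$. These lines are of two kinds.

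In the first kind, $Y_+=0$ and $H$ is supported on the antidiagonal $p+q=l+1$ of the block of two strings $i,j$, together with its transpose. Here $0<l<|e_i|+|e_j|$, the equality $i=j$ occurs only in case (S), and $e_i>0>e_j$ in case (G). The space $V'$ is spanned by the basis vectors that this antidiagonal misses, and the new strings are the maximal runs of consecutive such vectors. For $i\neq j$, string $i$ leaves an initial run of length $l-|e_j|$ and a final run of length $|e_i|-l$, whenever these numbers are positive. The same holds with $i,j$ exchanged. For $i=j$ there remains one run, of length $|e_i-l|$. These are exactly the moves that involve no zero entry of $e$.

In the second kind, $H=0$, and $Y_+$ sends one vector $u_{i,l}$, with $0<l<e_i$, to one of the $c$ basis vectors of $W_+$ and kills the others. Then string $i$ breaks into strings of lengths $l$ and $e_i-l$. These are exactly the moves that pair $e_i>0$ with one of the $c$ zero entries.
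\end{proof}

\begin{lemma}\label{lem:nonzero}
The ideal $\fa$ is nonzero on $\cY_e^\circ$, and $H$ has maximal rank at a general point of $\cY_e^\circ$.
\end{lemma}

\begin{proof}
We use induction on $h+d$. A type with no moves has $h=0$ in case (S), $h\le1$ in case (A), and $h_+h_-=0$ in case (G). Then $N(e)\le0$ and $\fa$ is the unit ideal. If there is a move $e\to e'$, then $F_e$ contains a point of type $e'$ by Lemma~\ref{lem:euler}, and $\fa$ is nonzero near it by Lemma~\ref{lem:reduction} and induction. The second claim is the case $r=r_{\max}$ of the first.
\end{proof}

Let $\Zmot_e$, $\Ztop_e$ and $b_e$ be the local invariants of $\fa$ at $o_e$. Write $e'\prec e$ if $e'$ is the type of a complex point $(P_e,Q_e,Y,H)\neq o_e$ of $\cY_e$. This holds for every move $e\to e'$.

\begin{corollary}\label{cor:transfer}
\begin{enumerate}
\item[(i)] If all points of a constructible set $C\subseteq\cY^\circ_e$ have type $e'$, then $\Zmot_{\fa,C}=[C]\,\Zmot_{e'}$.
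\item[(ii)] If $e'\prec e$, then $b_{e'}$ divides $b_e$, and $h+d$ is smaller for $e'$ than for $e$.
\item[(iii)] $\Zmot_{I_r,0}=\Zmot_{e^0}$, $\Ztop_{I_r,0}=\Ztop_{e^0}$ and $b_{I_r}=b_{e^0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:reduction} by computing fiberwise.

For (ii), the points $(P_e,Q_e,tY,t^2H)$ with $t\neq0$ have type $e'$, hence local polynomial $b_{e'}$, and they tend to $o_e$. Moreover $V'\ne V$ if $H\neq0$, and $K'\neq K$ if $Y\neq0$.

For (iii), note that $W=0$ for $e^0$. Group the rows and columns of a block Hankel matrix by their residues modulo the block size. By Lemma~\ref{lem:partial}, this identifies $S_0$ with $F_{e^0}$. The action map $\GL(K)\times\GL(V)\times S_0\to\cY_{e^0}$ is a base change of the orbit map of the balanced pencil, so it is smooth. It pulls $\fa$ back to $I_r$. Finally, $b_{I_r}=b_{I_r,0}$ because $I_r$ is homogeneous.
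\end{proof}

The next identity is a form of Igusa's stationary phase formula \cite[\S10.2]{Igu00}.

\begin{proposition}\label{prop:motrec}
If $N=N(e)>0$ and $\nu=\nu(e)$, then
\begin{equation}\label{eq:motrec}
(\LL^{\nu}T^{-N}-1)\,\Zmot_e=(\LL-1)\sum_{e'\prec e}[R_{e,e'}]\,\Zmot_{e'}.
\end{equation}
\end{proposition}

\begin{proof}
Trivialize the vector bundle $\cY_e^\circ$ near $F_e$, with base coordinate $u$ and fiber coordinate $\xi$. The generators of $\fa$ are homogeneous of degree $N$ in $\xi$. The map $(u(t),\xi(t))\mapsto(u(t),t\xi(t))$ is a trivial $\A^\nu$-bundle from the $j$-jets based on $F_e$ to the $j$-jets based at $o_e$. The preimage of the jets of contact order $j$ consists of the jets of contact order $j-N$. Hence $\Zmot_e=\LL^{-\nu}T^N\Zmot_{\fa,F_e}$. Now stratify $F_e\setminus\{0\}$ by type and apply Corollary~\ref{cor:transfer}(i).
\end{proof}

\section{Proof of the explicit formulas}

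\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide \eqref{eq:motrec} by $\LL-1$ and take the topological specialization. By Lemma~\ref{lem:euler}, the functions $\Ztop_e$ satisfy \eqref{eq:rec}. They equal $1$ when $N(e)\le0$. So $\Ztop_e=Z_e$ for all $e$, and Corollary~\ref{cor:transfer}(iii) concludes the proof.
\end{proof}

\begin{remark}
For a single block in case (G) or (A), all moves from a reachable type lead to the same type. So \eqref{eq:rec} gives a product of factors $\nu/(Ns+\nu)$, which are the two formulas recorded in \cite[\S\S8--9]{Doa26}. In case (G) with $a=b=1$, the reachable types with $N>0$ are indexed by $N$, and \eqref{eq:rec} reads
$$
(Ns+\nu_N)Z_N=m+n-2r+1+2\sum_{0<j<N}Z_j .
$$
Subtracting consecutive equations gives Doan's product formula for Hankel matrices.
\end{remark}

\begin{example}\label{ex:new}
In case (S) take $a=2$, $n=4$, $r=3$. Then $Z_{(1,1)}=Z_{(2,0)}=3/(s+3)$ and $Z_{(2,1)}=3(s+6)/\bigl(2(s+3)^2\bigr)$. Hence
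$$
\Ztop_{I_3,0}(s)=\frac{4Z_{(2,1)}+2Z_{(2,0)}+2Z_{(1,1)}+1}{3s+9}=\frac{s^2+24s+81}{3(s+3)^3}.
$$
The candidate pole $-4$ of the inessential type $(2,0)$ has cancelled.

In case (G) take $a=b=2$, $m=n=6$, $r=4$. The types $(1,1,1,-3)$ and $(2,1,-1,-2)$ can both be reached from $e^0=(3,3,-3,-3)$. Both have $N=1$ and $c=0$, and they have $\nu=9$ and $\nu=8$ respectively. So $V(I_4)$ has components of codimensions $9$ and $8$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The types reachable from $e^0=(1^n)$ are $(1^j,0^{n-j})$. Denote their zeta functions by $z_j$. Then $z_j=1$ for $j<k$, and \eqref{eq:rec} becomes
\begin{equation}\label{eq:z}
\Delta_jz_j=2j\,z_{j-1}+j(j-1)z_{j-2}\qquad(j\geq k).
\end{equation}
In particular, all poles are among the roots $s_i$ of the $\Delta_i$.

We have $G_{k-2}=k-1$, $G_{k-1}=1$, and $\Delta_jG_j=G_{j-2}$ for $j\geq k$. Put $y_j=(s+j+1)G_j+G_{j-1}$. Since $\Delta_j=\Delta_{j-1}+2(s+j)$, for $j\geq k+1$ we get
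$$
\Delta_jy_j=(s+j+1)G_{j-2}+G_{j-3}+2(s+j)G_{j-1}=2y_{j-1}+y_{j-2}.
$$
Thus $j!\,y_j$ satisfies \eqref{eq:z} for $j\geq k+1$. The initial values are
$$
y_{k-1}=s+2k-1,\qquad y_k=\frac{(k+1)(s+2k-1)}{\Delta_k},\qquad z_{k-1}=1,\qquad z_k=\frac{k(k+1)}{\Delta_k}.
$$
Hence $(k-1)!\,(s+2k-1)z_j=j!\,y_j$ for all $j\geq k-1$. This proves \eqref{eq:closed}.

Now let $k\geq2$, and fix $i\in\{k,\dots,n\}$. As a polynomial in $j$,
$$
\Delta_j(s_i)=(j-i)(j-i'),\qquad\text{where}\quad i+i'+1=-2s_i .
$$
Setting $j=k-1$ gives $(i-k+1)(i'-k+1)=k(k-1)$. So $i'\neq i$, and the three conditions $s_i=1-2k$, $|i-i'|=1$ and $\{i,i'\}=\{2k-2,2k-1\}$ are equivalent.

Suppose first that $i'\notin\{k,\dots,n\}$. Exactly one of $G_n,G_{n-1}$ has a pole at $s_i$, and that pole is simple. So $y_n$ has a simple pole, unless $n-i$ is even and $s_i=-n-1$, in which case $y_n$ is regular. This settles the case $s_i\neq1-2k$, since $i=n$ and $s_i=-n-1$ would force $i'=n+1$. If $s_i=1-2k$, then $i=n=2k-2$, and $z_n$ is a positive multiple of $G_n+G_{n-1}/(s+2k-1)$. Both terms have positive residue, because $\Delta_j(s_i)>0$ for $j<i$. So the pole is simple.

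Suppose next that $i'\in\{k,\dots,n\}$. Then $s_i+n+1>0$. If $i-i'$ is even, one of $G_n,G_{n-1}$ has a double pole and the other is regular, so $z_n$ has a double pole. If $i-i'$ is odd, both have simple poles. Each contains exactly $(|i-i'|-1)/2$ factors that are negative at $s_i$, namely those with index strictly between $i$ and $i'$. The two residues therefore have the same sign, and $y_n$ has a simple pole. By \eqref{eq:closed}, the pole of $z_n$ is double if $|i-i'|=1$ and simple otherwise.
\end{proof}

\section{Cancellation for inessential types}

\begin{proposition}\label{prop:cancel}
If $e$ is inessential and $N(e)>0$, then $\Zmot_e$ is an $\cM$-linear combination of the series $\Zmot_{e'}$ with $e'\prec e$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the $\cM$-span of these series.

\medskip\noindent
\textbf{Case (G).}
By \eqref{eq:motrec}, $(T^{-N}-\LL^{-\nu})\Zmot_e\in\mathcal S$. The same argument with $Y_+$ and $Y_-$ exchanged gives $(T^{-N}-\LL^{-\nu'})\Zmot_e\in\mathcal S$, where $\nu-\nu'=c(d_+-d_-)\neq0$. The difference of the two factors is a unit of $\cM$.

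\medskip\noindent
\textbf{Case (S).}
For $0\le i\le d$, let $C_i$ be the variety of pairs $(S,\bar Y)$, where $S\subseteq K$ is a subspace of codimension $i$, and $\bar Y:K\to W$ vanishes on $S$ and has isotropic image. Let $\mathcal Z_i$ be the motivic zeta function of $\fa$ summed over $C_i$; that is, we count pairs in $C_i$ together with a jet based at $(P_e,Q_e,\bar Y,0)$. We claim that
\begin{equation}\label{eq:hecke}
\sum_{i=0}^dw_i\,\mathcal Z_i=0,\qquad\text{where } w_i=(-1)^i\,\LL^{\binom i2-2ci}.
\end{equation}
Assume this. The pairs with $\bar Y\neq0$ contribute an element of $\mathcal S$, by Lemma~\ref{lem:reduction} and a fiberwise computation. By the $q$-binomial theorem, those with $\bar Y=0$ contribute
$$
\sum_{i=0}^dw_i\,[\mathrm{Gr}(i,d)]\,\Zmot_e=\prod_{j=0}^{d-1}(1-\LL^{j-2c})\cdot\Zmot_e .
$$
The product is a unit because $d<2c$. Hence $\Zmot_e\in\mathcal S$.

We prove \eqref{eq:hecke} for the coefficient of $T^j$, by a Fourier expansion of the displacement equation. Put $R=\QQ[t]/(t^{j+1})$. Let $\mathcal B$ be the variety of triples $(P,Q,H)$ over $R$ which reduce to $(P_e,Q_e,0)$ and for which the ideal of $N$-minors of $H$ has order $j$. Let $\mathcal T_i$ be the variety of pairs $(S,Y)$, where $S$ has codimension $i$, $Y\in\Hom(K,W)\otimes R$, and $Y(0)|_S=0$. Up to a factor independent of $i$, the coefficient of $T^j$ in $\mathcal Z_i$ is the class of the zero locus of
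$$
\Phi=\partial H-\langle Y\cdot,Y\cdot\rangle:\ \mathcal B\times\mathcal T_i\longrightarrow\textstyle\bigwedge^2K^\vee\otimes R .
$$
For $\Lambda$ in the affine space $\mathcal A=\bigwedge^2K\otimes R$, let $\psi$ be the coefficient of $t^j$ in $\Phi(\Lambda)$. This is a linear function of $\Lambda$, and it vanishes identically only if $\Phi=0$. Computing fiberwise over $\mathcal B\times\mathcal T_i$ gives
$$
[\mathcal A]\,[\Phi=0]=[\psi=0]_i-[\psi=1]_i,
$$
where the loci on the right are taken in $\mathcal B\times\mathcal T_i\times\mathcal A$. It is thus enough to show that $\sum_iw_i[\psi=\eta]_i=0$ for $\eta=0,1$.

We compute fiberwise over $\mathcal B\times\mathcal A$. Since $d$ is odd, the normal form of alternating matrices over a truncated power series ring gives a basis of $K\otimes R$ such that $\Lambda\in\bigwedge^2\Pi$, where $\Pi$ is the span of the first $d-1$ basis vectors. Then $\psi$ depends on $(S,Y)$ only through $Y|_\Pi$. Let $\bar\Pi\subset K$ be the reduction of $\Pi$. Fix in addition $Y|_\Pi$ and the subspace $S'=S\cap\bar\Pi$, of codimension $i\geq1$ in $K$, on which $Y(0)$ vanishes. The pairs $(S,Y)$ with these data are of two kinds.
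\begin{itemize}
\item If $S=S'$, the value of $Y$ on the last basis vector is arbitrary. The contribution is $w_i\LL^{2c(j+1)}$.
\item If $S\not\subseteq\bar\Pi$, then $S$ has codimension $i-1$ and varies in an affine space of dimension $i-1$. Given $S$, the value of $Y$ on the last basis vector is prescribed modulo $t$ and otherwise free. The contribution is $w_{i-1}\LL^{i-1+2cj}$.
\end{itemize}
The two contributions cancel, because $w_i=-\LL^{i-1-2c}w_{i-1}$. This proves \eqref{eq:hecke}.
\end{proof}

\section{Proof of the Strong Monodromy Conjecture for non-maximal minors}

When $B$ is a point, the weights are equal and $G$ is trivial, the following criterion is contained in \cite[Theorem~B]{CZ26}. We need the group because, for $d<2c$, the form $H$ does not determine the fiber coordinates $(H,Y_+)$.

\begin{lemma}\label{lem:root}
Let $B$ be a smooth affine complex variety. Give $x_1,\dots,x_p$ positive integer weights with sum $w$, and let $\fa\subset\mathcal O(B)[x]$ be generated by weighted homogeneous elements $f_i$ of the same degree $\delta>0$. Let $u\in B$, and let $G\subseteq\mathrm{SL}_p(\CC)$ be a connected reductive group that preserves the grading and fixes every $f_i(u,\cdot)$. Suppose that $x^0\in\CC^p$ satisfies the following:
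\begin{enumerate}
\item[(a)] some $f_i(u,x^0)$ is nonzero;
\item[(b)] the stabilizer $G_{x^0}$ is reductive;
\item[(c)] the common kernel of the differentials of the $f_i(u,\cdot)$ at $x^0$ is $T_{x^0}(Gx^0)$.
\end{enumerate}
Then $b_\fa(-w/\delta)=0$.
\end{lemma}

\begin{proof}
Put $s_0=-w/\delta$. We omit $u$ from the notation when working on the fiber over $u$. After a constant linear change of generators, we may assume that $f_0(x^0)=1$, that $f_1,\dots,f_\ell$ vanish at $x^0$, that $df_0,\dots,df_\ell$ is a basis of the span of all the differentials at $x^0$, and that the remaining generators are nonzero at $x^0$. Here $df_0\neq0$ by Euler's identity, which also shows that the Euler vector at $x^0$ is not tangent to $Gx^0$.

Let $O$ be the orbit of $x^0$ under $\CC^\times\times G$. The map $\varphi=(f_1/f_0,\dots,f_\ell/f_0)$ is invariant under this group, vanishes on $O$, and is a submersion along $O$. By (c), $\ker d\varphi=TO$ along $O$. So the Gelfand--Leray form $\omega=dx/(d\varphi_1\wedge\dots\wedge d\varphi_\ell)$ is a nowhere vanishing holomorphic top form on $O$. It is $G$-invariant and has weight $w$.

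\medskip\noindent
\textbf{Step 1: a family of cycles.}
Choose a maximal compact subgroup $G_{\rm cpt}\subseteq G$ containing a maximal compact subgroup of $G_{x^0}$. Put $\Gamma=S^1\times G_{\rm cpt}x^0$, and let $\iota:\Gamma\to O$ be the map $(\lambda,x)\mapsto\lambda\cdot x$. By (b), $d\iota$ identifies $T\Gamma\otimes\CC$ with $\iota^*TO$. Hence $\lambda^{-w}\iota^*\omega$ is a nowhere vanishing top form on $\Gamma$. It is invariant under the transitive action of $S^1\times G_{\rm cpt}$, so it is a constant multiple of a real volume form. In particular $\Gamma$ is orientable, and the integral of this form is nonzero.

Lift the real coordinate vector fields through $\varphi$ near the compact set $\iota(\Gamma)$. Their flows extend $\iota$ to a smooth map $\Psi:\Omega\times\Gamma\to\CC^p$ with $\varphi(\Psi(t,\gamma))=t$, where $\Omega$ is a small ball around $0$ in $\mathbf R^\ell$. We take $\Omega$ so small that $f_0$ and the $f_i$ with $i>\ell$ have no zeros on the image. On $\Gamma$ we have $f_0=\lambda^\delta$. So $f_0^{s_0}$ has a single-valued branch on $\Omega\times\Gamma$ which equals $\lambda^{-w}$ at $t=0$.

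Integrating $\Psi^*(f_0^{s_0}dx)$ over $\Gamma$ gives a form $\rho(t)\,dt$ on $\Omega$, with $\rho(0)=\int_\Gamma\lambda^{-w}\iota^*\omega\neq0$. Choose $\tau>0$ so small that the simplex $\sigma=\{t_i\geq0,\ \sum t_i\le\tau\}$ lies in $\Omega$ and $\rho/\rho(0)$ has positive real part on $\sigma$. If $\ell=0$, then $\sigma$ is a point.

\medskip\noindent
\textbf{Step 2: the functional equation.}
Adjoin the generator $f_*=\tau f_0-f_1-\dots-f_\ell$, and write \eqref{eq:BMS} for the enlarged family on $B\times\A^p$. Taking homogeneous parts, we may assume that each $P_v$ has weighted degree $-\delta$. An operator of negative degree lies in $\sum_j\partial_{x_j}\mathcal D[\mathbf s]$. Restricting the resulting identity to the fiber over $u$, we get
$$
b_\fa(|\mathbf s|)\,f^{\mathbf s}dx=d(f^{\mathbf s}\eta),
$$
where $\eta$ is a $(p-1)$-form whose coefficients are polynomials in $\mathbf s$, $x$ and the inverses of the generators.

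Let $M$ be an integer larger than the pole orders of $\eta$. Give $f_1,\dots,f_\ell,f_*$ the exponent $M$, give $f_0$ the exponent $s_0-(\ell+1)M$, and give the other generators the exponent $0$. Then $|\mathbf s|=s_0$ and $f^{\mathbf s}=f_0^{s_0}g(\varphi)^M$, where $g(t)=t_1\cdots t_\ell(\tau-\sum t_i)$. The form $\Psi^*(f^{\mathbf s}\eta)$ is smooth on $\sigma\times\Gamma$ and vanishes on its boundary. By Stokes' theorem,
$$
b_\fa(s_0)\int_\sigma g^M\rho\,dt=0 .
$$
The integral is nonzero by the choice of $\tau$. Hence $b_\fa(s_0)=0$.
\end{proof}

\begin{proposition}\label{prop:root}
If $r<r_{\max}$, and $e$ is essential with $N(e)>0$, then $b_e(-\nu(e)/N(e))=0$.
\end{proposition}

\begin{proof}
Let $B$ be an affine neighbourhood of $(P_e,Q_e)$ in the space of injective pencils, over which $\partial$ has a right inverse $\theta$ and a free kernel. Put $\mu(Y)=\langle Y\cdot,Y\cdot\rangle$. The solutions of \eqref{eq:disp} over $B$ are
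$$
H=\xi+\theta(\mu(Y)),\qquad\xi\in\ker\partial .
$$
So they form a product $B\times\A^p$ with fiber coordinates $(\xi,Y)$. Give $\xi$ weight $2$ and $Y$ weight $1$. The generators of $\fa$ have degree $\delta=2N$. The sum of the weights is $w=2\dim\ker\partial+\dim\Hom(K,W)=2\nu(e)$; in case (G) this uses $cd_+=cd_-$.

After shrinking $B$, the zero section lies in a neighbourhood of $o_e$ on which the Bernstein--Sato polynomial is $b_e$. The $\CC^\times$-action moves every point into that neighbourhood. So $b_\fa=b_e$ on $B\times\A^p$.

Let $G$ be the identity component of the isometry group of $W$. It is $\mathrm{Sp}_{2c}$, $\mathrm{SO}_{2c}$ or $\GL_c$ in case (S), (A) or (G). It acts on $Y$ and fixes $\xi$ and $H$. The action has determinant one, again because $cd_+=cd_-$ in case (G). We check the hypotheses of Lemma~\ref{lem:root} for the image of $G$ in $\mathrm{SL}_p$, at a general point $(u,x^0)$. Condition (a) holds by Lemma~\ref{lem:nonzero}.

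By the same lemma, $H$ has maximal rank at this point. Denote the rank of the matrix by $\rho$, or by $2\rho$ in case (A). By \eqref{eq:data}, $\rho-N=r_{\max}-r>0$. It follows that a tangent vector $\dot H$ killed by the differentials of all $N$-minors is zero; compare the computation for generic matrices in \cite[\S3]{CZ26}. Indeed, choose bases in which $H$ has $\rho$ ones on the diagonal and zeros elsewhere. For any position $(i,j)$ other than those of the ones, border it by $N-1$ of the ones that avoid $i$ and $j$. The resulting minor has derivative $\pm\dot H_{ij}$. The principal minors give $\sum_{i\in I}\dot H_{ii}=0$ for all $N$-subsets $I$ of $\{1,\dots,\rho\}$. Since $0<N<\rho$, these diagonal entries vanish too. The same proof works for Pfaffians, with $2\times2$ diagonal blocks in place of the ones. So the common kernel in (c) is
$$
\{\dot H=0\}=\{\dot\xi=0,\ d\mu(\dot Y)=0\}.
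$$
By generic smoothness, this is the tangent space at $Y$ to the fiber of $\mu$.

It remains to describe this fiber. If $d\geq2c$, a general $Y$ is surjective. Every $Y'$ with $\mu(Y')=\mu(Y)$ is then surjective, with kernel the radical of $\mu(Y)$. So $Y'$ differs from $Y$ by a unique isometry of $W$. If $d<2c$, then $\mu(Y)$ is nondegenerate for general $Y$, because $e$ is essential. The fiber then consists of the isometric embeddings of $(K,\mu(Y))$ into $W$. By Witt's theorem they form one orbit of the isometry group, and the stabilizer of $Y$ is the isometry group of the nondegenerate space $(YK)^\perp$. In both cases (b) and (c) hold, and Lemma~\ref{lem:root} gives the root $-w/\delta=-\nu(e)/N(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smc}]
Part (i) follows from Proposition~\ref{prop:root} and Corollary~\ref{cor:transfer}(ii),(iii).

For (ii), let $\mathcal R_e$ be the $\cM[T]$-algebra generated by the series $(1-\LL^{-\nu}T^N)^{-1}$ with $b_e(-\nu/N)=0$. We show by induction on $h+d$ that $\Zmot_e\in\mathcal R_e$. If $N(e)\le0$, then $\Zmot_e=1$. Suppose $N(e)>0$. For every $e'\prec e$, induction and Corollary~\ref{cor:transfer}(ii) give $\Zmot_{e'}\in\mathcal R_{e'}\subseteq\mathcal R_e$. If $e$ is inessential, we conclude by Proposition~\ref{prop:cancel}. If $e$ is essential, we conclude by Propositions~\ref{prop:motrec} and~\ref{prop:root}. Taking $e=e^0$ gives the motivic statement.

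Finally, let $s_0$ be a real number that is not a root of $b_{I_r}$. By the motivic statement, the functions of $s$ obtained in \S\ref{ss:zeta} by putting $\LL=q$ and $T=q^{-s}$ are holomorphic on a fixed disc around $s_0$, for all $q>1$. As $q\to1$, they converge to $\Ztop_{I_r,0}$ uniformly on a small circle around $s_0$. By the maximum principle, $s_0$ is not a pole of $\Ztop_{I_r,0}$.
\end{proof}

\begin{remark}\label{rem:final}
The induction treats every type. So, by Lemma~\ref{lem:reduction}, the conjecture also holds at every point of $S_0$, with the local Bernstein--Sato polynomial at that point.

The hypothesis $r<r_{\max}$ was used only in Proposition~\ref{prop:root}, and that proposition is false without it. For example, in case (G) with $a=b=2$ and $m=n=r=4$, the essential type $(2,1,-1,-2)$ has $\nu/N=8/3$. Its local model is generically a hyperplane section of the generic $3\times3$ determinant, and \eqref{eq:rec} gives
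$$
Z_{(2,1,-1,-2)}=\frac{s+10}{(s+1)(s+2)(2s+5)},
$$
so the candidate $-8/3$ cancels. It is also not a root of $b_e$. Indeed, a root that is new at $o_e$ makes $f^{s}$ map to a nonzero section supported at the origin of the slice, and scaling the first string and the second string would force both $2s$ and $s$ to be integers. At the other points of the slice the determinant reduces to size at most two, where it is smooth or a nondegenerate quadric in some of the variables, and all roots lie in $\frac12\ZZ$. Thus maximal minors require further cancellations and a different source of roots, and we leave this case open. For a single block and for the Hankel determinant, see \cite{LRWW17,LZ26,Doa26}.
\end{remark}

\end{document}
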